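\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathcal E}
\def\na{\nabla}
\def\De{\Delta}
\def\Si{\Sigma}
\def\La{\Lambda}
\def\de{\delta}
\def\be{\beta}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\ep{\epsilon}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title[Liouville theorem for stable minimal hypersurfaces]
{Liouville theorem for stable minimal hypersurfaces over manifolds of nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Si$ be a complete $n$-manifold of nonnegative Ricci curvature. Ding proved that an entire minimal graph over $\Si$ is horizontal if the negative part of its height grows sublinearly. We extend this theorem from graphs to properly immersed two-sided stable minimal hypersurfaces in $\Si\times\R$, in every dimension. Such a hypersurface is a slice if its height grows sublinearly, with no assumption on its area. If its area grows no faster than that of a graph, sublinear growth of the negative part suffices. Stability can be weakened to $\de$-stability for every $\de>\frac{n-2}n$, and this range is sharp. The proof rests on gradient estimates for the height which need neither a sectional curvature bound nor a lower volume bound on $\Si$.
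\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Si$ is a connected complete non-compact Riemannian manifold of dimension $n\ge2$ with nonnegative Ricci curvature, and $D$ is its Levi-Civita connection. The graph of a function $u$ on $\Si$ is minimal in $\Si\times\R$ exactly when
\begin{equation}\label{MSE}
\mathrm{div}_\Si\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=0.
\end{equation}

For $\Si=\R^n$, the gradient estimate of Bombieri-De Giorgi-Miranda \cite{BGM} shows that an entire solution is constant if its negative part grows sublinearly. Rosenberg-Schulze-Spruck \cite{RSS} and Colombo-Gama-Mari-Rigoli \cite{CGMR} obtained Liouville theorems on manifolds under additional curvature bounds. Under the Ricci condition alone, positive solutions were treated by Ding \cite{D0} and by Colombo-Magliaro-Mari-Rigoli \cite{CMMR}, and solutions with negative part $O(d/\log d)$ by Colombo-Mari-Rigoli \cite{CMR}. Here $d$ is the distance from a fixed point. The sharp result is due to Ding.

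\begin{theorem}[\cite{D1}]\label{Ding}
An entire solution of \eqref{MSE} on $\Si$ with $\max\{-u,0\}=o(d)$ is constant.
\end{theorem}

Minimal graphs are stable, and one may ask whether stability, rather than the graph property, is responsible for Theorem \ref{Ding}. Some such condition is needed, since the catenoid in $\R^{n+1}$ lies in a slab for $n\ge3$. Complete two-sided stable minimal hypersurfaces in $\R^{n+1}$ are flat for $n\le6$ (see \cite{HLW2} and the references there), but need not be for $n\ge7$ \cite{BDG,HS}. Recently, Colding-Minicozzi \cite{CM1} proved in all dimensions that a properly immersed one is a hyperplane if its height grows sublinearly, on both sides. For half-space theorems in $\Si\times\R$ under parabolicity assumptions on $\Si$, see \cite{CuM,D2}.

In this paper, a \emph{minimal hypersurface} is a connected smooth $n$-manifold $M$ without boundary, together with a proper minimal immersion
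$$(\pi,u):M\to\Si\times\R$$
admitting a global unit normal $\nu$. We call $u$ the height of $M$. Let $\na$ and $A$ be the connection and the second fundamental form of $M$, and put $V=|A|^2+Ric(\nu,\nu)\ge|A|^2$. We say that $M$ is \emph{$\de$-stable} if
\begin{equation}\label{stable}
\de\int_MV\zeta^2\le\int_M|\na\zeta|^2
\end{equation}
for all compactly supported Lipschitz functions $\zeta$ on $M$. The case $\de=1$ is ordinary stability.

Fix $p\in\Si$, and write $B_R=B_R(p)$ and $M_R=\pi^{-1}(B_R)$. We denote by $|\cdot|$ the $n$-dimensional measure on $\Si$ or on $M$, so that area is counted with multiplicity. Set
$$\be_\pm=\limsup_{R\to\infty}\frac1R\sup_{M_R}\max\{\pm u,0\},\qquad
\La(R)=\frac{|M_R\cap\{|u|<R\}|}{|B_R|},\qquad \La_\infty=\liminf_{R\to\infty}\La(R).$$
Thus $\be_-=0$ means that the negative part of the height grows sublinearly. Our main result is the following.

\begin{theorem}\label{main}
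For each $\de>\frac{n-2}n$ there is a constant $\be_*=\be_*(n,\de)>0$ with the following property. Let $M$ be a $\de$-stable minimal hypersurface in $\Si\times\R$ with $\be_-=0$. Suppose that either
\begin{enumerate}
\item[(i)] $\be_+\le\be_*$, or
\item[(ii)] $\La_\infty<\infty$.
\end{enumerate}
Then $u$ is constant, that is, the image of $M$ is a slice $\Si\times\{t\}$.
\end{theorem}

Condition (ii) holds whenever the number of points of $M$ on a vertical line is essentially bounded (Lemma \ref{sheets}). In particular it holds for graphs, so Theorem \ref{main} contains Theorem \ref{Ding}. Condition (i) involves no bound on the area or on the number of sheets, and it extends the theorem of Colding-Minicozzi from $\R^n$ to every $\Si$. Affine functions show that $\be_-=0$ cannot be relaxed. The catenoid shows that the range of $\de$ is sharp in every dimension (see the Appendix).

Theorem \ref{main} follows from two global gradient estimates. Note that $|\na u|\le1$, with equality exactly where $M$ is vertical. On a graph, $|\na u|=|Du|/\sqrt{1+|Du|^2}$.

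\begin{theorem}\label{global}
Let $M$ be a $\de$-stable minimal hypersurface in $\Si\times\R$ with $\de>\frac{n-2}n$. There are positive constants $\be_*,c$ depending only on $n,\de$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\be:=\max\{\be_+,\be_-\}\le\be_*$, then
$$\sup_M|\na u|\le c\be\le\tfrac14,$$
and $M$ is an entire minimal graph over a finite Riemannian covering of $\Si$.
\item[(b)] If $\La_\infty<\infty$, then
$$\sup_M|\na u|\le e^{c(1+\La_\infty)}\be_-.$$
\end{enumerate}
\end{theorem}

For graphs, (b) recovers the gradient estimate in \cite[Theorem 1.3]{D1}. It comes from a local estimate of Cheng-Yau type.

\begin{theorem}\label{local}
Let $M$ be a $\de$-stable minimal hypersurface in $\Si\times\R$ with $\de>\frac{n-2}n$. Suppose that $u>0$ on $M_R$, and put $\La=\La(R)$. Then at every point $o\in\pi^{-1}(p)$,
\begin{equation}\label{CY}
|\na u|(o)\le e^{c(1+\La)}\,\frac{u(o)}R,\qquad c=c(n,\de).
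\end{equation}
\end{theorem}

We have not been able to remove the alternative (i) or (ii) from Theorem \ref{main} altogether, and we know of no counterexample. The explicit dependence on $\La$ in \eqref{CY} does weaken (ii) when the negative part grows more slowly. If it is $O(R^\alpha)$ on $M_R$ for some $\alpha<1$, in particular if $M$ lies in a half-space, then $\liminf_{R\to\infty}\La(R)/\log R=0$ suffices (Remark \ref{log}).

Let us describe the proof. The Ricci condition gives no control on the Laplacian along $M$ of the distance function of $\Si$. So the usual barriers and the monotonicity formula are not available. Instead, we sum functions over the nearly horizontal sheets of $M$ and apply the Laplacian comparison, the heat kernel bounds and the Sobolev inequality on $\Si$. This creates error terms where $M$ becomes steep. Stability bounds them, and they are absorbed because the harmonicity of $u$ provides a larger positive term on the steep region. We obtain in this way an area doubling property for (a), and a bound for the sum of the tilt excess over all scales for \eqref{CY}. At a scale where the excess is small, we run an iteration on cones, on which the steep region satisfies a linear isoperimetric inequality.

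Several ingredients come from earlier work. Testing stability with the tilt goes back to Schoen-Simon \cite{SS}. Its truncated form, combined with De Giorgi iteration, is due to Bellettini \cite{Be}, and Lemma \ref{Cacc} adapts his inequality to our setting. The range $\de>\frac{n-2}n$ appears in the Euclidean regularity theory of Hong-Li-Wang \cite{HLW1}. In Euclidean space, area doubling under a height bound is due to Colding-Minicozzi \cite{CM1,CM2}, who do not need stability for it. For graphs, integral estimates on superlevel sets were played against volume growth in \cite{CMR}.

\section{Preliminary}

Let $\rho=d(\cdot,p)$. The Bishop-Gromov theorem gives $|B_R|\le(R/r)^n|B_r|$ for $r\le R$. The Laplacian comparison theorem gives
\begin{equation}\label{Lap}
-\int_\Si\lan D\rho,D\xi\ran\le\int_\Si\frac{n-1}\rho\,\xi
\end{equation}
for every nonnegative Lipschitz function $\xi$ with compact support. For Lipschitz functions $f$ with compact support in $B_r$ we have the Sobolev inequality (see \cite{SC} and \cite[Section 2]{D1})
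\begin{equation}\label{Sob}
\left(\fint_{B_r}|f|^{\frac n{n-1}}\right)^{\frac{n-1}n}\le C(n)\fint_{B_r}\big(r|Df|+|f|\big).
\end{equation}

Let $P_s$ be the heat kernel of $\Si$ with pole $p$ at time $s=r^2$. Then
\begin{equation}\label{heat}
P_s\ge\frac{c(n)}{|B_r|}\ \text{ on }B_r,\qquad\quad P_s+r|DP_s|\le\frac{C(n)}{|B_r|}e^{-\frac{\rho^2}{5r^2}}\ \text{ on }\Si.
\end{equation}
The bounds on $P_s$ are those of Li-Yau \cite{LY}. The gradient bound follows from their inequality $|DP_s|^2\le P_s\partial_sP_s+\frac n{2s}P_s^2$, since $s|\partial_sP_s|$ obeys the same Gaussian upper bound as $P_s$ (see \cite{Da,SC}).

We also need the following local consequences of Moser iteration \cite{SC}. Let $g_0$ be a metric of nonnegative Ricci curvature on an $n$-manifold, and let $B'_r$ denote the $g_0$-balls about a point $o$. Assume that $B'_{20r}$ is relatively compact, and let $g$ be a metric with $g_0\le g\le2g_0$. If $f_1>0$ is $g$-harmonic and $f_2\ge0$ is $g$-subharmonic on $B'_{20r}$, then
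\begin{equation}\label{Moser}
\sup_{B'_{2r}}f_1\le C(n)f_1(o),\qquad f_2(o)\le C(n)\fint_{B'_r}f_2.
\end{equation}

Now let $M$ be a minimal hypersurface, with Laplacian $\De$. Put
$$\om=\lan\nu,\partial_t\ran,\qquad \tau=|\na u|=\sqrt{1-\om^2}.$$
We call $\tau$ the \emph{tilt function}. The field $\partial_t$ is parallel, so $\na\om=\pm A(\na u)$. As $A$ is trace-free, we have
\begin{equation}\label{basic}
\De u=0,\qquad\De\om=-V\om,\qquad|\na\om|^2\le\frac{n-1}nV\tau^2.
\end{equation}
Consequently
\begin{equation}\label{tau2}
\tfrac12\De\tau^2=V\om^2-|\na\om|^2\ge V(\om^2-\tau^2).
\end{equation}
Testing $\De u=0$ with $u\zeta^2$ and using the Cauchy-Schwarz inequality gives
\begin{equation}\label{Hardy}
\int_M\tau^2\zeta^2\le4\int_Mu^2|\na\zeta|^2
\end{equation}
for compactly supported Lipschitz functions $\zeta$.

On $\{\om\ne0\}$ the map $\pi$ is a local diffeomorphism with Jacobian $|\om|$. There a function $\zeta$ on $M$ is locally a function on $\Si$, and we write $D\zeta$ for its gradient as such. With $v=\sqrt{1+|Du|^2}$,
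\begin{equation}\label{graph}
|\om|=v^{-1},\qquad|\om||Du|=\tau,\qquad|\om||D\zeta|\le|\na\zeta|,\qquad\lan\na\zeta,\na u\ran=\om^2\lan D\zeta,Du\ran.
\end{equation}
If $\zeta$ is Lipschitz with compact support in $\{\om\ne0\}$, we define
$$\pi_*\zeta(x)=\sum_{\pi(y)=x}\zeta(y).$$
A partition of unity shows that $\pi_*\zeta$ is a compactly supported Lipschitz function on $\Si$. For every locally bounded function $f$ and vector field $X$ on $\Si$,
\begin{equation}\label{push}
\int_\Si f\,\pi_*\zeta=\int_Mf\zeta|\om|,\qquad\int_\Si\lan X,D\pi_*\zeta\ran=\int_M\lan X,D\zeta\ran|\om|.
\end{equation}
In particular $\int_\Si|D\pi_*\zeta|\le\int_M|\na\zeta|$.

\medskip\noindent\textbf{Conventions.}
Functions on $\Si$ are regarded as functions on $M$ through $\pi$. In Sections 3 and 4, $M$ is $\de$-stable with $\frac{n-2}n<\de\le1$; the upper bound is harmless because $V\ge0$. The letters $c,C$ denote positive constants depending only on $n,\de$, which may change from line to line.

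\section{Integral estimates of the tilt function}

Fix an exponent $a$ with
$$\frac{n-2}{n-1}<a<\min\left\{1,\frac{n\de}{n-1}\right\},$$
and put $\psi_k=(\tau^a-k^a)_+$ for $k>0$.

\begin{lemma}\label{Cacc}
There is a constant $\theta=\theta(n,\de)\in(0,\frac14]$ such that for all $k\in(0,\theta]$ and all compactly supported Lipschitz functions $\eta$ on $M$,
\begin{equation}\label{C1}
\int_M|\na\psi_k|^2\eta^2\le C\int_M\psi_k^2|\na\eta|^2.
\end{equation}
In particular,
\begin{equation}\label{C2}
\int_{\{\tau>k\}}|\na\tau|^2\eta^2\le C\int_{\{\tau>k\}}|\na\eta|^2.
\end{equation}
\end{lemma}

\begin{proof}
On $\{\tau>0\}$ let $q=|\na\om|^2/\tau^2\le\frac{n-1}nV$. Then $|\na\tau|^2=\om^2q$, and \eqref{tau2} gives $\tau\De\tau=V\om^2-q$. Hence
$$\De\tau^a=a\tau^{a-2}\Big(V\om^2-q\big(\tau^2+(2-a)\om^2\big)\Big),$$
and therefore
$$\De\tau^a+\de V\tau^a\ge\tau^{a-2}V\left(\frac{a\big(a(n-1)-(n-2)\big)}n\,\om^2+\Big(\de-\frac{a(n-1)}n\Big)\tau^2\right).$$
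Both coefficients are positive by the choice of $a$. Since $\om^2+\tau^2=1$ and $\tau\le1$, the right side is at least $2c_0V$ for some $c_0=c_0(n,\de)>0$.

Choose $\theta\le\frac14$ with $\theta^a\le c_0$. For $k\le\theta$ and $\psi=\psi_k$ we then have $\De\psi+\de V\psi\ge c_0V$ on $\{\tau>k\}$. Testing with $\psi\eta^2$ gives
\begin{equation}\label{test}
c_0\int_MV\psi\eta^2+\int_M|\na\psi|^2\eta^2+2\int_M\psi\eta\lan\na\psi,\na\eta\ran\le\de\int_MV\psi^2\eta^2.
\end{equation}
Applying \eqref{stable} with $\zeta=\psi\eta$ to the right side, we get $c_0\int V\psi\eta^2\le\int\psi^2|\na\eta|^2$. Since $\psi\le1$, a second use of \eqref{test} yields
$$\frac12\int_M|\na\psi|^2\eta^2\le\int_MV\psi\eta^2+2\int_M\psi^2|\na\eta|^2\le\Big(\frac1{c_0}+2\Big)\int_M\psi^2|\na\eta|^2.$$
This is \eqref{C1}. It implies \eqref{C2} because $|\na\psi|\ge a|\na\tau|$ on $\{\tau>k\}$.
\end{proof}

We define the steep region $S$ and a cut-off function $\chi$ by
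$$S=\{\tau>\theta\},\qquad\chi=\min\{1,(2-\tau/\theta)_+\}.$$
Then $\chi=1$ off $S$, and $|\om|\ge\frac12$ on the support of $\chi$. By \eqref{C2} and the Cauchy-Schwarz inequality, every compactly supported Lipschitz function $\eta\ge0$ satisfies
\begin{equation}\label{wall}
\int_M\eta|\na\chi|\le C\,|S\cap\{\eta>0\}|\,\sup_M|\na\eta|.
\end{equation}

The next lemma is the source of area bounds when the height is controlled on both sides.

\begin{lemma}\label{doubling}
There are constants $\ep_1>0$ and $C_1>1$ depending only on $n,\de$ such that if $|u|\le\ep_1R$ on $M_{4R}$, then $|M_{2R}|\le C_1|M_R|$.
\end{lemma}

\begin{proof}
Let $\la\in(0,\theta/6]$ be a constant to be fixed below, and put $\ep_1=4^{-n}\la/2$. Define
$$y(t)=\la\min\left\{\frac tR,\frac{R^n}{t^n}\right\},\qquad f=\int_\rho^{3R}\frac{y(t)}{\sqrt{1-y(t)^2}}\,dt,\qquad X=\frac{Df}{\sqrt{1+|Df|^2}}=-y(\rho)D\rho.$$
Then $|X|\le\la$ and $|Df|\le2\la$. Moreover $f\ge3^{-n}\la R$ on $B_{2R}$, and $f\le-4^{-n}\la R$ on $\partial B_{4R}$. Let $\eta=(f-u)_+$ on $M_{4R}$ and $\eta=0$ elsewhere. By properness, $\eta$ is a Lipschitz function with compact support in $M_{4R}$, and
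\begin{equation}\label{eta}
\eta\le R,\qquad|\na\eta|\le2,\qquad\eta\ge\ep_1R\ \text{ on }M_{2R}.
\end{equation}

Put $U=\pi_*(\chi\eta)$. We add the identity $-\int_M\lan\na\eta,\na u\ran=0$ to the second formula in \eqref{push}, and obtain
\begin{equation}\label{XDU}
\int_\Si\lan X,DU\ran=\int_{\{\eta>0\}}J+\int_M\eta\lan X,D\chi\ran|\om|,
\end{equation}
where
$$J=\chi|\om|\lan X,Df-Du\ran+\tau^2-\lan\na f,\na u\ran.$$
Off $S$ we have $\chi=1$, and \eqref{graph} gives
$$J=|\om|\left\lan\frac{Df}{\sqrt{1+|Df|^2}}-\frac{Du}{\sqrt{1+|Du|^2}},\,Df-Du\right\ran\ge0$$
by the convexity of $\xi\mapsto\sqrt{1+|\xi|^2}$. On $S$ we use $\lan X,Df\ran\ge0$ and $|\na f|\le2\la$ to get $J\ge\tau^2-3\la\tau\ge\theta^2/2$.

By \eqref{wall}, the last integral in \eqref{XDU} is at most $C\la|S\cap\{\eta>0\}|$ in absolute value. We now fix $\la=\la(n,\de)$ so that $C\la\le\theta^2/4$. Applying \eqref{Lap} with $\xi=y(\rho)U$, we find
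\begin{align*}
\frac{\theta^2}4|S\cap\{\eta>0\}|\le\int_\Si\lan X,DU\ran&\le\int_\Si\Big(y'(\rho)+\frac{n-1}\rho y(\rho)\Big)U\\
&=\frac{n\la}R\int_{B_R}U-\int_{\Si\setminus B_R}\frac{y(\rho)}\rho\,U.
\end{align*}
On $B_{2R}\setminus B_R$ we have $y(\rho)/\rho\ge2^{-n-1}\la/R$. So \eqref{push} and \eqref{eta} give
$$|S\cap M_{2R}|+|M_{2R}\setminus(M_R\cup S)|\le C|M_R|,$$
and the lemma follows.
\end{proof}

For the rest of this section, assume that $u>0$ on $M_R$ and put $\La=\La(R)$. Given $\ka\in(0,\theta/4]$ and $0<r\le R$, we define the cylinder and its tilt excess by
$$Q_r=M_r\cap\{u<\ka r\},\qquad\E(r)=\frac1{|B_r|}\int_{Q_r}\tau^2.$$
By properness, $Q_r$ is relatively compact, and it is empty for small $r$. The following estimate takes the place of the monotonicity formula.

\begin{theorem}\label{Dini}
There are constants $\ka\in(0,\theta/4]$ and $C_2$ depending only on $n,\de$ such that
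$$I:=\int_0^R\E(r)\frac{dr}r\le C_2\La.$$
\end{theorem}

\begin{proof}
Note that $I<\infty$. In this proof all constants are independent of $\ka$.

For $2\si<R$, apply \eqref{wall} with a cut-off function of $\rho$ and $u$ which equals $1$ on $Q_\si$, vanishes outside $Q_{2\si}$, and has gradient at most $2/(\ka\si)$. Since $\tau>\theta$ on $S$, this gives
\begin{equation}\label{wall2}
\int_{Q_\si}|\na\chi|\le\frac C{\ka\si}\int_{Q_{2\si}}\tau^2.
\end{equation}

Let $\zeta$ be a Lipschitz function on $\Si$ with values in $[0,1]$, equal to $1$ on $B_{R/8}$ and to $0$ outside $B_{R/4}$, with $|D\zeta|\le8/R$. For $0<r\le R/8$ and $s=r^2$, set
$$\Phi=\Big(1-\frac u{\ka r}\Big)_+^2,\qquad F(s)=\int_\Si P_s\,\pi_*(\chi\zeta\Phi)=\int_MP_s\chi\zeta\Phi|\om|.$$
Then $F(s)=0$ for small $s$, and $F(R^2/64)\le C\La$ by \eqref{heat}. We write $P=P_s$, and denote by $\Phi_u,\Phi_{uu}$ the derivatives of $\Phi$ with respect to $u$. Where $0<u<\ka r$, we have
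$$\partial_s\Phi\ge0,\qquad\Phi\le1,\qquad|\Phi_u|\le\frac2{\ka r},\qquad\Phi_{uu}=\frac2{\ka^2r^2}.$$

The heat equation and \eqref{push} give
\begin{equation}\label{F1}
F'(s)\ge-\int_M\lan DP,D(\chi\zeta\Phi)\ran|\om|\ge-\int_M\zeta\Phi_u\,\chi|\om|\lan DP,Du\ran-\int_M\Phi|DP|\big(\zeta|\na\chi|+|D\zeta|\big).
\end{equation}
We claim that
\begin{equation}\label{quad}
\big|\chi|\om|\lan DP,Du\ran-\lan\na P,\na u\ran\big|\le C\tau^2|DP|.
\end{equation}
Off $S$ this follows from \eqref{graph} and $1-|\om|\le\tau^2$. On $S$ each of the two terms is at most $\tau|DP|\le\tau^2|DP|/\theta$ in absolute value. Next, testing $\De u=0$ with $\zeta P\Phi_u$ gives
\begin{equation}\label{F2}
-\int_M\zeta\Phi_u\lan\na P,\na u\ran=\int_M\zeta P\Phi_{uu}\tau^2+\int_MP\Phi_u\lan\na\zeta,\na u\ran.
\end{equation}
Combining \eqref{F1}, \eqref{quad}, \eqref{F2} and the lower bound in \eqref{heat}, we obtain
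\begin{equation}\label{F3}
F'(s)\ge\frac c{\ka^2r^2}\E(r)-C(T_1+T_2),
\end{equation}
where
$$T_1=\int_{\{u<\ka r\}}\zeta|DP|\Big(\frac{\tau^2}{\ka r}+|\na\chi|\Big),\qquad T_2=\int_{\{u<\ka r\}}\Big(|DP|+\frac P{\ka r}\Big)|D\zeta|.$$

To estimate $T_1$, we split the domain into the pieces $\{\rho<r\}$ (for $j=0$) and $\{2^{j-1}r\le\rho<2^jr\}$ (for $j\ge1$). Only indices with $2^{j+1}r<R$ contribute. The $j$-th piece lies in $Q_{2^jr}$, and on it $|DP|\le Cr^{-1}|B_r|^{-1}e^{-c4^j}$. By \eqref{wall2} and volume comparison,
$$T_1\le\frac C{\ka r^2}\sum_{j\ge0,\ 2^{j+1}r<R}e^{-c4^j}2^{(j+1)n}\E(2^{j+1}r)\le\frac C{\ka r^2}\sum_{j\ge1,\ 2^jr<R}2^{-j}\E(2^jr).$$
The integrand of $T_2$ vanishes unless $R/8\le\rho\le R/4$. Hence
$$T_2\le\frac C{\ka rR}\,\frac{\La|B_R|}{|B_r|}\,e^{-cR^2/r^2}\le\frac{C\La}{\ka R^2}.$$

Integrating \eqref{F3} over $0<s<R^2/64$, with $ds=2r\,dr$, we get
$$\frac c{\ka^2}\int_0^{R/8}\E(r)\frac{dr}r\le C\La+\frac C\ka I+\frac C\ka\La.$$
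Since $\E(r)\le8^n\La$ for $r\ge R/8$, it follows that $I\le C\La+C\ka I$. We conclude by choosing $\ka$ so that $C\ka\le\frac12$.
\end{proof}

\section{De Giorgi iteration and gradient estimates}

From now on $\ka$ is the constant of Theorem \ref{Dini}. The Sobolev inequality of $\Si$ does not see the vertical part of $M$. We therefore apply it only where $\tau$ lies between two nearby small levels, and recover the steeper region from the harmonicity of $u$. Working on cones makes the second step free of boundary terms.

\begin{lemma}\label{eps}
There is a constant $\ep_0=\ep_0(n,\de)>0$ such that if $u>0$ on $M_r$ and $\E(r)\le\ep_0$, then $\tau\le\theta$ on $Q_{r/4}$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $\mu$ be the area measure of $M$ divided by $|B_1|$. Put
$$w=\rho+\frac u\ka\ \text{ on }M_1,\qquad K_\si=M_1\cap\{w<\si\}\quad(0<\si\le1).$$
Then $K_1\subset Q_1$, $Q_{1/4}\subset K_{1/2}$ and $|\na w|\le C$. A Lipschitz function of $w$ that vanishes for $w\ge1$ extends by zero to a compactly supported Lipschitz function on $M$. Since $\ka\le\theta/4$,
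\begin{equation}\label{cone}
\lan\na w,\na u\ran\ge\frac{\tau^2}\ka-\tau\ge\frac\theta2\qquad\text{where }\tau\ge\frac\theta2.
\end{equation}

For $j\ge0$ set
$$k_j=\theta(1-2^{-j-1}),\qquad\si_j=\frac{1+2^{-j}}2,\qquad m_j=\mu\big(\{\tau>k_j\}\cap K_{\si_j}\big).$$
Let $k_j'=\frac12(k_j+k_{j+1})$ and $\si_j'=\frac12(\si_j+\si_{j+1})$. By \eqref{C2}, with $\eta$ a function of $w$,
\begin{equation}\label{DG1}
\int_{\{\tau>k_j\}\cap K_{\si_j'}}|\na\tau|^2\,d\mu\le C4^jm_j.
\end{equation}

We first estimate the measure of the transition region
$$Z_j=\{k_j'<\tau<k_{j+1}\}\cap K_{\si_{j+1}}.$$
Let $\zeta$ be the product of two piecewise linear cut-off functions. The first is a function of $\tau$, equal to $1$ on $[k_j',\theta]$ and to $0$ outside $(k_j,2\theta)$. The second is a function of $w$, equal to $1$ on $K_{\si_{j+1}}$ and to $0$ outside $K_{\si_j'}$. Both have slope at most $C2^j$. By \eqref{DG1} and the Cauchy-Schwarz inequality,
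$$\int_M(|\na\zeta|+\zeta)\,d\mu\le C4^jm_j.$$
We have $\zeta=1$ on $Z_j$, and $|\om|\ge\frac12$ on the support of $\zeta$. Also $\pi_*(\zeta^{\frac n{n-1}})\le(\pi_*\zeta)^{\frac n{n-1}}$. So \eqref{push} and \eqref{Sob} give
\begin{equation}\label{DG2}
\mu(Z_j)\le2\fint_{B_1}(\pi_*\zeta)^{\frac n{n-1}}\le C(4^jm_j)^{\frac n{n-1}}.
\end{equation}

Next, let $\xi$ be the function of $\tau$ which is $0$ for $\tau\le k_j'$, is $1$ for $\tau\ge k_{j+1}$, and is linear in between. Testing $\De u=0$ with $\xi\,(\si_{j+1}-w)_+$ and using \eqref{cone}, we get
$$\frac\theta2\,m_{j+1}\le\int_{K_{\si_{j+1}}}\xi\lan\na w,\na u\ran\,d\mu=\int_{K_{\si_{j+1}}}(\si_{j+1}-w)\lan\na\xi,\na u\ran\,d\mu\le C2^j\int_{Z_j}|\na\tau|\,d\mu.$$
With \eqref{DG1} and \eqref{DG2}, this yields
$$m_{j+1}\le C2^j(4^jm_j)^{\frac n{2(n-1)}+\frac12}\le C_316^jm_j^{1+\gamma},\qquad\gamma=\frac1{2(n-1)},$$
where $C_3=C_3(n,\de)$.

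Finally, $m_0\le4\theta^{-2}\ep_0$. Choose $\ep_0$ so that $m_0\le C_3^{-1/\gamma}16^{-1/\gamma^2}$. Then induction gives $m_j\le16^{-j/\gamma}m_0\to0$. The open set $\{\tau>\theta\}\cap K_{1/2}$ thus has measure zero, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Theorem \ref{Dini} there is a radius $r$ with
\begin{equation}\label{scale}
e^{-1-C_2\La/\ep_0}R\le r<R,\qquad\E(r)\le\ep_0.
\end{equation}
It suffices to show that $\tau(o)\le Cu(o)/r$. Since $\tau\le1$, we may assume that $u(o)<\ka r/8$.

By Lemma \ref{eps}, $\tau\le\theta\le\frac14$ on $Q_{r/4}$. So the pull-back $g_0$ of the metric of $\Si$ is a metric of nonnegative Ricci curvature on $Q_{r/4}$. There $|Du|\le\frac12$, and the induced metric $g$ satisfies $g_0\le g\le2g_0$.

A curve from $o$ of $g_0$-length at most $\ka r/8$ stays in the set $\{\rho\le r/8,\ u\le3\ka r/16\}$, which is a compact subset of $Q_{r/4}$. Hence, with $r'=\ka r/160$, the $g_0$-ball $B'_{20r'}$ about $o$ is relatively compact in $Q_{r/4}$. On this ball $u$ is positive and harmonic, and $\tau^2$ is subharmonic by \eqref{tau2}. From \eqref{Moser}, \eqref{Hardy} and volume comparison for $g_0$, we conclude that
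$$\tau(o)^2\le C\fint_{B'_{r'}}\tau^2\le\frac C{r^2}\sup_{B'_{2r'}}u^2\le\frac C{r^2}u(o)^2.$$
Together with \eqref{scale}, this proves \eqref{CY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
(a) Let $L=L(n,\de)$ be a large constant to be fixed below, and set
$$\be_*=\min\left\{\frac{\ep_1}8,\frac\theta{2L}\right\}.$$
Take $\be'\in(\be,2\be_*]$, and put $k=L\be'\le\theta$. For all large $R$, say $R\ge R_0$, we have $|u|\le\be'R$ on $M_R$. Thus $M_R$ is relatively compact, and Lemma \ref{doubling} gives
\begin{equation}\label{poly}
|M_{2^jR}|\le C_1^j|M_R|\qquad\text{for }R\ge R_0,\ j\ge0.
\end{equation}

Put $G(R)=\int_{M_R}\psi_k^2$. Let $\eta$ be a cut-off function on $\Si$, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with $|D\eta|\le1/R$. We apply \eqref{Hardy} to $\zeta=\psi_k\eta$ and then use \eqref{C1}. Since $\tau>k$ where $\psi_k\ne0$, we get for $R\ge R_0$
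$$k^2G(R)\le\int_M\tau^2\psi_k^2\eta^2\le16\be'^2R^2\int_M|\na(\psi_k\eta)|^2\le C\be'^2G(2R).$$
The constant $C$ does not depend on $L$. Fix $L$ with $L^2\ge2CC_1$. Then $G(R)\le(2C_1)^{-1}G(2R)$, and by \eqref{poly}
$$G(R)\le(2C_1)^{-j}|M_{2^jR}|\le2^{-j}|M_R|\to0\qquad\text{as }j\to\infty.$$
So $\psi_k\equiv0$, that is, $\tau\le L\be'$ on $M$. Letting $\be'\to\be$ gives $\tau\le L\be\le\frac14$. Hence $\pi$ is a proper local diffeomorphism, and therefore a finite covering. The function $u$ solves \eqref{MSE} for the pulled-back metric.

(b) Since $\tau\le1$, we may assume that $\be_-<1$. Put $H(R)=\sup_{M_R}\max\{-u,0\}$. Fix $o\in M$ and let $x=\pi(o)$. For large $R$ we have $H(R)<R$ and $B_{R/4}\subset B_{R/2}(x)\subset B_R$.

Translate $M$ vertically so that its height becomes $u+H(R)+1$, which is positive on $M_R$. The area ratio of the translate, taken with center $x$ and radius $R/2$, is at most $4^n\La(R)$. So Theorem \ref{local} gives
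\begin{equation}\label{quant}
\tau(o)\le e^{C(1+\La(R))}\,\frac{u(o)+H(R)+1}R\qquad\text{for all large }R.
\end{equation}
Now let $R\to\infty$ along a sequence on which $\La(R)\to\La_\infty$. This proves (b) with exponent $C(1+\La_\infty)$.

Finally, let $c=\max\{L,C\}$, and decrease $\be_*$ so that $c\be_*\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (ii), Theorem \ref{global}(b) gives $\na u\equiv0$. In case (i), Theorem \ref{global}(a) shows that $\pi$ is a covering of some finite degree $m$, and that $|\om|\ge\frac12$. Then $|M_R|\le2m|B_R|$ for all $R$, and we are in case (ii).
\end{proof}

\begin{remark}\label{log}
Suppose that $H(R)=O(R^\alpha)$ for some $\alpha\in[0,1)$ and that $u$ is not constant. Taking a point with $\tau(o)>0$ in \eqref{quant}, we obtain
$$\liminf_{R\to\infty}\frac{\La(R)}{\log R}\ge\frac{1-\alpha}C.$$
\end{remark}

\section{Appendix}

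We first verify condition (ii) of Theorem \ref{main} for hypersurfaces with finitely many sheets.

\begin{lemma}\label{sheets}
Let $M$ be a minimal hypersurface in $\Si\times\R$ with $\be_-<\infty$. If $\pi^{-1}(x)$ has at most $m$ points for almost every $x\in\Si$, then $\La(R)\le2^{n+3}m$ for all $R>0$.
\end{lemma}

\begin{proof}
The area formula gives $\int_{M_r}|\om|\le m|B_r|$ for all $r$. Let $\zeta\ge0$ be a smooth function supported in $B_{2R}$, with $\zeta=1$ on $B_R$ and $|D\zeta|\le2/R$. Then $|\lan\na\zeta,\na u\ran|=|\om\lan D\zeta,\nu\ran|\le2|\om|/R$.

Since $u$ is bounded below on $M_{2R}$, the function $\zeta\min\{(R-u)_+,2R\}$ has compact support. Testing $\De u=0$ with it gives
$$\int_{M_R\cap\{|u|<R\}}\tau^2\le4\int_{M_{2R}}|\om|\le2^{n+2}m|B_R|.$$
The lemma follows from $1=\tau^2+\om^2\le\tau^2+|\om|$.
\end{proof}

An entire minimal graph is properly embedded and has $m=1$. It is stable, because $|\om|$ is a positive solution of the Jacobi equation in \eqref{basic}. So Theorem \ref{main}(ii) applies to it, and yields Theorem \ref{Ding}.

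Two examples show the sharpness of the hypotheses. For $n\ge3$, the catenoid in $\R^n\times\R$ is properly embedded, lies in a slab, and is $\frac{n-2}n$-stable by Tam-Zhou \cite{TZ}. For $n=2$, its height grows logarithmically, and \eqref{stable} holds trivially with $\de=0$. In both cases $\be_+=\be_-=0$ and $\La_\infty=2$. Hence Theorem \ref{main} fails for $\de=\frac{n-2}n$, even if (i) and (ii) both hold.

Next, let $M$ be a smooth $O(4)\times O(4)$-invariant area-minimizing hypersurface on the side $\{|y|<|x|\}$ of the Simons cone in $\R^4\times\R^4$ (see \cite{BDG,HS}). Take $u=y_4$. Then $\be_\pm\le1$ and $\La_\infty<\infty$, but $M$ is vertical along $\{u=0\}$. Taking products with Euclidean factors, we see that for every $n\ge7$ the graph property in Theorem \ref{global}(a) requires a smallness condition on $\be$.

\end{document}
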